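# Sharp two-weight fractional Poincaré–Sobolev inequalities for all inner exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve all three inequalities of the two-weight fractional Poincaré–Sobolev sandwich of Lorist and Wagenaar. We prove the fractional Poincaré–Sobolev inequality, with the Bourgain–Brezis–Mironescu factor, for all $1\le p\le q<\infty$ and every inner exponent $1\le r<\infty$. This includes the missing critical range $p=1<r$. No $A_\infty$ condition is imposed on the dual weight, and the dependence on the $A_\infty$ constant of the target weight and on the scaling deficit is optimal. The main tool is a sparse domination in which different cubes use disjoint parts of the fractional gradient. We also weaken the hypotheses of the critical Sobolev to Triebel–Lizorkin embedding, find its optimal $A_\infty$ exponent, and answer a question about its endpoint $p=1$.

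## 1. Known results and new results

Fix a cube $Q\subset\mathbb R^d$. Let $\mathcal D$ be the family of its dyadic subcubes, and let $\mathcal D_j(R)$ be the $j$-th generation of dyadic subcubes of $R$. A family $\mathcal S\subset\mathcal D$ is *sparse* if there are pairwise disjoint sets $E_R\subset R$, $R\in\mathcal S$, with $|E_R|\ge|R|/2$.

Write $f_E$ for the mean of $f$ over $E$, and $\|g\|_{L^p_\sigma}=\|g\sigma\|_{L^p(Q)}$. For $0<s<1$ and $1\le r<\infty$ put
$$
D^s_rf(x)=\Big((1-s)\int_Q\frac{|f(x)-f(y)|^r}{|x-y|^{d+sr}}\,dy\Big)^{1/r},\qquad D^1_rf=|\nabla f|.
$$
In the notation of [LW], $\|D^s_rf\|_{L^p_\sigma}=(1-s)^{1/r}[f]_{F^{s,\sigma}_{p,r}(Q)}$ for $s<1$. We always assume $f\in L^1(Q)$, and $f\in W^{1,1}(Q)$ when $\nabla f$ appears.

The weight characteristics are those of [LW], with suprema over all cubes:
$$
[\omega,\sigma]_{A^\alpha_{p,q}}=\sup_{R\subseteq Q}|R|^{\alpha-\frac1q-\frac1{p'}}\|\omega\|_{L^q(R)}\|\sigma^{-1}\|_{L^{p'}(R)},\qquad
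[w]_\infty=\sup_{R\subseteq Q}\frac1{w(R)}\int_R\sup_{S\subseteq R}w_S\mathbf 1_S .
$$
Given a scaling deficit $\varepsilon\ge0$, set
$$
\Lambda=\min\{1/\varepsilon,\ q[\omega^q]_\infty\}.
$$
We use the convention $\Lambda^0=1$, even when $\Lambda=\infty$.

### 1.1. The Poincaré–Sobolev inequalities

**Theorem 1.** Let $0<s\le1$, $1\le r<\infty$, $1\le p\le q<\infty$, $\alpha\ge0$, and $\varepsilon=\frac sd-(\frac1p-\frac1q)-\alpha\ge0$. Then
$$
\|f-f_Q\|_{L^q_\omega}\le C_d\,\Lambda^{1/p'}\,[\omega,\sigma]_{A^\alpha_{p,q}}\,|Q|^\varepsilon\,\|D^s_rf\|_{L^p_\sigma},
$$
where $C_d$ depends only on $d$. Unless $d=s=1$, the exponent $1/p'$ is optimal, both on $1/\varepsilon$ and on $[\omega^q]_\infty$.

The best previous general results known to me are those of Lorist and Wagenaar [LW, Theorems 4.1 and 5.1]. The table compares their factor with $\Lambda^{1/p'}$, up to constants depending on $d,p,q,r$. Here $W=[\omega^q]_\infty$ and $V=[\sigma^{-p'}]_\infty$, and the gradient case is counted as $r=1$.

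| Range | [LW] | Theorem 1 |
|---|---|---|
| $\varepsilon>0$ | $\varepsilon^{-1}$ | $\varepsilon^{-1/p'}$ |
| $\varepsilon=0$, $p=1<r$ | no result | $1$ |
| $\varepsilon=0$, $1<p<r$, $p<q$ | $W^{1/p'}+V^{1/q}$ | $W^{1/p'}$ |
| $\varepsilon=0$, $1<p=q<r$ | $W^{1/p'}V^{1/p}$ | $W^{1/p'}$ |
| $\varepsilon=0$, $1<p=q$, $r\le p$ | $\min\{W,\,W^{1/p'}V^{1/p}\}$ | $W^{1/p'}$ |
| $\varepsilon=0$, $1<p<q$, $r\le p$ | $W^{1/p'}$ | $W^{1/p'}$ |
| $\varepsilon=0$, $p=r=1$ | $W$ | $1$ |

The last row is not new. It follows from Franchi, Pérez and Wheeden [FPW] for the gradient, and from Myyryläinen, Pérez and Weigt [MPW, Theorem 4.1] for $s<1$. When $s=1$ or $r=1$, these endpoint theorems also give a route to $p>1$ by duality; compare the diagonal two-weight Sobolev inequalities in [BMOPR]. The essential novelty of Theorem 1 is the range $r>1$, which contains the Gagliardo seminorms $r=p>1$.

The truncation argument of [LW] requires $r\le p$. We replace it by the following result.

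**Theorem 2.** Let $0<s\le1$ and $1\le r<\infty$. Let $f$ be real valued with $D^s_rf\in L^1(Q)$. There are a sparse family $\mathcal S$ and **pairwise disjoint** sets $F_R\subset R$, $R\in\mathcal S$, such that
$$
(f-f_Q)_+\le C_d\sum_{R\in\mathcal S}\ell(R)^{s-d}\Big(\int_{F_R}D^s_rf\Big)\mathbf 1_R\qquad\text{a.e. in }Q.
$$

**Corollary 3.** Let $0<s\le1$ and $1\le r<\infty$.

(a) For every weight $w\in L^1(Q)$ and $1\le q<\infty$,
$$
\Big(\int_Q|f-f_Q|^qw\Big)^{1/q}\le C_d\int_QD^s_rf(x)\sup_{x\in R\in\mathcal D}\frac{w(R)^{1/q}}{\ell(R)^{d-s}}\,dx .
$$

(b) If $1\le u\le p<q<\infty$, $\frac1p-\frac1q=\frac s{du}$ and $w\in A_u$, then
$$
\Big(\frac1{w(Q)}\int_Q|f-f_Q|^qw\Big)^{\frac1q}\le C_d\Big(q+\frac1s\Big)[w]_{A_p}^{\frac1q}[w]_{A_u}^{\frac1p-\frac1q}\,\ell(Q)^s\Big(\frac1{w(Q)}\int_Q(D^s_rf)^pw\Big)^{\frac1p}.
$$

Part (a) extends the main theorem of [MPW] from $r=1$ to all $r$.

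In (b), the bounds of [LW, Corollary 5.4] and of [CPZ] (the latter for $r=p$, with a Lorentz target) have weight dependence at least $[w]_{A_p}^{1/p}[w]_{A_u}^{1/p-1/q}[w]_{A_\infty}^{1/p'}$. For $u=1$, our dependence is at most $[w]_{A_1}^{1/p}$ for every $r$. This is the sharp dependence found for the gradient by Claros [Cl], who also has a fractional result with $r=p$.

### 1.2. The Sobolev to Triebel–Lizorkin embedding

**Theorem 4.** Let $0<s<1$, $1\le p_0\le p\le q<\infty$, $1\le r<\infty$, and $\frac1{p_0}-\frac1r<\frac1d$. Let $\alpha\ge0$ and
$$
\frac1{p_1}=1+\frac1p-\frac1{p_0},\qquad \varepsilon=\frac{1-s}d-\Big(\frac1p-\frac1q\Big)-\alpha\ge0,\qquad K=[\omega,\sigma]_{A^\alpha_{p_1,q}}.
$$

(a) If $p_0>1$, then
$$
(1-s)^{1/r}[f]_{F^{s,\omega}_{q,r}(Q)}\le \frac{C_{d,p_0,p,r}}{s}\,\Lambda^{(\frac1r-\frac1p)_+}K|Q|^\varepsilon\|\nabla f\|_{L^p_\sigma}.
$$
If $1-s<d/p_0$, the exponent of $\Lambda$ is optimal.

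(b) If $p_0=1$, $d\ge2$, $p\le r$ and $1-\frac pq+\varepsilon>0$, then
$$
[f]_{F^{s,\omega}_{q,r}(Q)}\le\frac{C_{d,r}}s\Big(1-\frac pq+\varepsilon\Big)^{-1/p}K|Q|^\varepsilon\|\nabla f\|_{L^p_\sigma}.
$$

The previous critical result is [LW, Theorem 6.1(ii)]. It requires $1<p_0<p$ and that both $\omega^q$ and $\sigma^{-p_1'}$ lie in $A_\infty$, and its factor is at least $s^{-1-1/r}[\omega^q]_\infty^{1/p'}$. Part (a) removes the condition on $\sigma^{-p_1'}$ in all cases, and the condition on $\omega^q$ when $r\ge p$. Part (b) reaches the critical case at $p=1<q$ with no $A_\infty$ condition. Related one-weight estimates are in [HLYY], and two-weight estimates of weak type are in [PSSY].

For $d\ge2$ and $1=p<q<r\le\frac d{d-1}$, [LW] obtain the factor $\varepsilon^{-1/q}$ and leave the sharp factor open [LW, Remark 6.2(iv)]. By (b), there is no blow-up as $\varepsilon\to0$ when $r<\frac d{d-1}$. In Section 5 we show that $\varepsilon^{-1/q}$ is sharp when $r=\frac d{d-1}$.

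Theorem 4 gives no upper bound when $\frac1{p_0}-\frac1r=\frac1d$, or when $p_0=1$ outside the range of (b).

**Conventions.** All statements are invariant under translation and dilation, so we take $Q=[0,1)^d$. We may assume that all right-hand sides are finite. For $P\in\mathcal D$ put $P^*=3P\cap Q$. This is a box with sides between $\ell(P)$ and $3\ell(P)$, and $P\subseteq S$ implies $P^*\subseteq S^*$. We write $d\mu=\omega^q\,dx$. We often use $\sum_{j\ge0}2^{-ja}\le2/a$ for $0<a\le1$.

## 2. Proof of Theorem 2

Step 1 is a one-sided variant of Lerner's local oscillation decomposition, arranged to give disjoint intervals of levels as in Maz'ya's truncation method. The idea of obtaining the factor $1-s$ from isoperimetry at about $(1-s)^{-1}$ scales comes from [MPW]. The additional point here is that the cubes involved form a Carleson family with constant $O((1-s)^{-1})$. This lets us pass from $\ell^1$ sums to $\ell^r$ sums with the correct power of $1-s$.

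Put $G=D^s_rf$ and $\kappa=2^{-d-3}$. Constants in this section depend only on $d$.

### Step 1. Stopping cubes and levels

We construct cubes $R$ and levels $l_R$ satisfying
$$
|R\cap\{f>l_R\}|\le|R|/2. \tag{1}
$$
Start with $Q$ and $l_Q=m$, a median of $f$. Given $R$ and $l_R$, let
$$
h_R=\min\{t\ge l_R:\ |R\cap\{f>t\}|\le2\kappa|R|\},\qquad J_R=[l_R,h_R),\qquad a_R=|J_R|.
$$
The minimum exists by right continuity. The children of $R$ are the maximal dyadic cubes $R'\subseteq R$ with $|R'\cap\{f>h_R\}|>4\kappa|R'|$. For each child set $l_{R'}=h_R$.

The children have total measure at most $|R|/2$. By maximality,
$$
|R'\cap\{f>h_R\}|\le 4\kappa2^d|R'|=|R'|/2,
$$
so (1) persists. The resulting family $\mathcal S$ is sparse, with $E_R$ equal to $R$ minus its children.

The sets $E_R$ cover $Q$ up to a null set. By Lebesgue differentiation, $f\le h_R$ a.e. on $E_R$. Also, $h_R-m$ is the sum of $a_S$ over all $S\in\mathcal S$ containing $R$. Hence
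$$
(f-m)_+\le\sum_{R\in\mathcal S}a_R\mathbf 1_R\quad\text{a.e.} \tag{2}
$$
By construction we also have
$$
2\kappa|R|<|R\cap\{f>t\}|\le|R|/2\quad\text{for }t\in J_R, \tag{3}
$$
$$
J_R\cap J_S=\varnothing\quad\text{if }R,S\in\mathcal S\text{ and }R\subsetneq S. \tag{4}
$$

The main claim is the packing estimate
$$
\sum_{R\in\mathcal S,\ R\subseteq P_0}a_R\,\ell(R)^{d-s}\le C\int_{P_0}G\qquad\text{for all }P_0\in\mathcal D. \tag{5}
$$

For $s=1$, let $v=\min\{\max\{f,l_R\},h_R\}$ on $R$. It equals $l_R$ on at least half of $R$, and $v_R-l_R\ge2\kappa a_R$ by (3). The Poincaré inequality gives
$$
\kappa a_R|R|\le\int_R|v-v_R|\le C\ell(R)\int_{R\cap\{l_R<f<h_R\}}|\nabla f|.
$$
The sets on the right are pairwise disjoint by (4), which proves (5) for $s=1$. In Steps 2–4 we assume $s<1$.

### Step 2. A lower bound for $G$

For $P\in\mathcal D$ define
$$
I_P=\big\{t\in\mathbb R:\ |P^*\cap\{f>t\}|\ge\kappa|P|\ \text{ and }\ |P^*\cap\{f\le t\}|\ge\kappa|P|\big\},\qquad b_P=\ell(P)^{-s}|I_P|.
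$$
For $x\in P$,
$$
\int_{P^*}|f(y)-f(x)|\,dy=\int_{\mathbb R}\int_{P^*}\big|\mathbf 1_{\{f(y)>t\}}-\mathbf 1_{\{f(x)>t\}}\big|\,dy\,dt\ge\kappa|P||I_P|.
$$
By Hölder's inequality,
$$
b_P^r\le(3^d/\kappa)^r\,\ell(P)^{-d-sr}\int_{P^*}|f(x)-f(y)|^r\,dy .
$$
If $x\in P$ and $y\in P^*$, then $|x-y|\le2\sqrt d\,\ell(P)$. For fixed $x\ne y$, the sum of $\ell(P)^{-d-sr}$ over such $P$ is therefore at most $2(2\sqrt d/|x-y|)^{d+sr}$. Summing over $P\ni x$ and taking $r$-th roots gives
$$
\Big(\sum_{P\in\mathcal D}b_P^r\mathbf 1_P\Big)^{1/r}\le C(1-s)^{-1/r}G, \tag{6}
$$
with $C$ independent of $r$ and $s$.

### Step 3. Discrete isoperimetry

We show that for $R\in\mathcal S$, $t\in J_R$ and $j\ge0$,
$$
\#\{P\in\mathcal D_j(R):t\in I_P\}\ge\frac{\kappa^2}{d}\,2^{j(d-1)}. \tag{7}
$$
This is the standard canonical path argument. Let $n=2^j$ and
$$
\mathcal A=\{P\in\mathcal D_j(R):|P\cap\{f>t\}|\ge\kappa|P|\},\qquad
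\mathcal B=\{P\in\mathcal D_j(R):|P\cap\{f\le t\}|\ge\kappa|P|\}.
$$
Then $\mathcal A\cup\mathcal B=\mathcal D_j(R)$. By (3), each family has at least $\kappa n^d$ members.

Identify $\mathcal D_j(R)$ with $\{1,\dots,n\}^d$. Join each $A\in\mathcal A$ to each $B\in\mathcal B$ by the lattice path that corrects the first coordinate, then the second, and so on. Let $P$ be the last cube on this path that lies in $\mathcal A$. Either $P=B$, or the next cube lies in $\mathcal B$ and is contained in $P^*$. In both cases $t\in I_P$.

Requiring the $i$-th leg of a path to pass through a given cube fixes $d-1$ of the $2d$ coordinates of $(A,B)$. So each cube lies on at most $dn^{d+1}$ paths. There are at least $\kappa^2n^{2d}$ paths, and (7) follows.

### Step 4. The packing estimate

Let $N=\lceil(1-s)^{-1}\rceil$. For $0\le j<N$ we have $2^{j(1-s)}\le2$. Integrating (7) over $t\in J_R$ and multiplying by $(2^{-j}\ell(R))^{d-s}$ gives
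$$
a_R\ell(R)^{d-s}\le C\sum_{P\in\mathcal D_j(R)}\ell(P)^{d-s}|I_P\cap J_R|\qquad(0\le j<N).
$$
Let $\mathcal T=\bigcup_{R\in\mathcal S}\bigcup_{0\le j<N}\mathcal D_j(R)$. Average the last inequality over $j$ and sum over $R\subseteq P_0$. For fixed $P$, the intervals $J_R$ with $R\supseteq P$ are disjoint by (4). Therefore
$$
\sum_{R\in\mathcal S,\ R\subseteq P_0}a_R\ell(R)^{d-s}\le\frac CN\sum_{P\in\mathcal T,\ P\subseteq P_0}b_P|P|. \tag{8}
$$

Fix $P\in\mathcal D$. A cube $P'\in\mathcal T$ contained in $P$ lies in one of the generations $0,\dots,N-1$ of $P$, or of some $R\in\mathcal S$ with $R\subseteq P$. By sparseness,
$$
\sum_{P'\in\mathcal T,\ P'\subseteq P}|P'|\le N|P|+N\sum_{R\in\mathcal S,\ R\subseteq P}|R|\le3N|P|. \tag{9}
$$
As in the usual proof of tent space duality, define for $P\in\mathcal T$
$$
H_P=\Big\{x\in P:\sum_{P'\in\mathcal T,\ P'\subseteq P}\mathbf 1_{P'}(x)\le6N\Big\}.
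$$
By (9) and Chebyshev's inequality, $|H_P|\ge|P|/2$. Moreover $\sum_{P\in\mathcal T}\mathbf 1_{H_P}(x)\le6N$, as one sees by considering the largest $P$ with $x\in H_P$. Hölder's inequality for sums and (6) now give
$$
\sum_{P\in\mathcal T,\ P\subseteq P_0}b_P|P|\le2\int_{P_0}\sum_{P\in\mathcal T}b_P\mathbf 1_{H_P}\le C(6N)^{1-1/r}(1-s)^{-1/r}\int_{P_0}G\le CN\int_{P_0}G.
$$
Together with (8), this proves (5).

### Step 5. Conclusion

Apply (2) and (5) to $-f$, with median $-m$. Since $|R|\le\ell(R)^{d-s}$, we obtain
$$
(m-f_Q)_+\le\int_Q(m-f)_+\le C\int_QG.
$$
Return to the construction for $f$ and add $(m-f_Q)_+$ to $a_Q$. Then (2) holds with $f_Q$ in place of $m$, and (5) still holds with a larger $C$.

We use the equivalence of Carleson and sparse coefficients, due to Dor and Verbitsky; see [Hä]. It states the following. Let $\nu$ be a finite Borel measure without atoms, and let $\lambda_R\ge0$ satisfy $\sum_{R\subseteq P}\lambda_R\le\nu(P)$ for all $P\in\mathcal D$. Then there are pairwise disjoint sets $F_R\subset R$ with $\lambda_R\le\nu(F_R)$.

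Apply this with $d\nu=CG\,dx$ and $\lambda_R=a_R\ell(R)^{d-s}$ for $R\in\mathcal S$. Theorem 2 follows. ∎

For finitely many cubes, the sets $F_R$ can simply be chosen from the smallest cubes upwards. By monotone convergence, this finite case suffices for all our norm inequalities.

## 3. Proofs of Theorem 1 and Corollary 3

**Lemma 5.** Let $\mathcal S$ be sparse, $1\le p\le q<\infty$, $1\le\rho<\infty$ and $0\le\varepsilon\le1$. For any numbers $\gamma_R\ge0$,
$$
\Big\|\Big(\sum_{R\in\mathcal S}\big(|R|^\varepsilon\mu(R)^{-1/q}\gamma_R\big)^\rho\mathbf 1_R\Big)^{1/\rho}\Big\|_{L^q(\mu)}\le(6\Lambda)^{(\frac1\rho-\frac1p)_+}\|\gamma\|_{\ell^p}.
$$

*Proof.* If $\rho\ge p$, replace $\rho$ by $p$ and use the triangle inequality in $L^{q/p}(\mu)$.

Suppose $\rho<p$. Put $b=(q/\rho)'$ and $c=(p/\rho)'$, so that $1<b\le c<\infty$. Take $\varphi\ge0$ with $\|\varphi\|_{L^b(\mu)}=1$, and let $\langle\varphi\rangle_R$ be its $\mu$-average on $R$. Note that $\mu(R)^{1/b}\langle\varphi\rangle_R\le1$. The integral of the inner sum against $\varphi\,d\mu$ is
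$$
\sum_{R\in\mathcal S}\gamma_R^\rho|R|^{\varepsilon\rho}\mu(R)^{1/b}\langle\varphi\rangle_R\le\|\gamma\|_{\ell^p}^\rho\,\Sigma^{1/c},\qquad
\Sigma=\sum_{R\in\mathcal S}|R|^\varepsilon\mu(R)\langle\varphi\rangle_R^b .
$$
Since $\frac1{c\rho}=\frac1\rho-\frac1p$, it remains to show $\Sigma\le6\Lambda$.

By Jensen's inequality, generation $j$ contributes at most $2^{-jd\varepsilon}$. Thus $\Sigma\le2/\varepsilon$. On the other hand, for $P\in\mathcal D$,
$$
\sum_{R\in\mathcal S,\ R\subseteq P}\mu(R)\le2\sum_{R\in\mathcal S,\ R\subseteq P}|E_R|\frac{\mu(R)}{|R|}\le2[\omega^q]_\infty\,\mu(P).
$$
The dyadic Carleson embedding theorem gives $\Sigma\le2[\omega^q]_\infty(b')^b$. Finally, $(b')^b=b'\,(b')^{1/(b'-1)}\le eq$. ∎

Applying Theorem 2 to $\pm\operatorname{Re}f$ and $\pm\operatorname{Im}f$, we see that in each of the following proofs it suffices to estimate
$$
\Phi=\sum_{R\in\mathcal S}A_R\mathbf 1_R,\qquad A_R=\ell(R)^{s-d}\int_{F_R}G,\qquad G=D^s_rf.
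$$
In each case, finiteness of the right-hand side implies $G\in L^1(Q)$.

**Proof of Theorem 1.** Let $\gamma_R=\|G\sigma\|_{L^p(F_R)}$. Since the sets $F_R$ are disjoint, $\|\gamma\|_{\ell^p}\le\|G\|_{L^p_\sigma}$. By Hölder's inequality,
$$
A_R\le|R|^{\frac sd-1}\|\sigma^{-1}\|_{L^{p'}(R)}\gamma_R\le[\omega,\sigma]_{A^\alpha_{p,q}}|R|^\varepsilon\mu(R)^{-1/q}\gamma_R.
$$
Now apply Lemma 5 with $\rho=1$. Optimality is proved in Section 5. ∎

**Proof of Corollary 3.** For (a), use $\|\Phi\|_{L^q(w\,dx)}\le\sum_RA_Rw(R)^{1/q}$ and the disjointness of the sets $F_R\subset R$.

For (b) we use Hedberg's splitting argument. Normalize $w(Q)=1$ and $\int_QG^pw=1$. Put
$$
\gamma_R^p=\int_{F_R}G^pw,\qquad H^p=\sum_{R\in\mathcal S}\frac{\gamma_R^p}{w(R)}\mathbf 1_R,
$$
so that $\int_QH^pw\le1$. Let $g=G\mathbf 1_{F_R}$ and $x\in R$. The $A_p$ condition on $R$ gives $g_R\le[w]_{A_p}^{1/p}H(x)$. Jensen's inequality and the $A_u$ condition on $Q$ give
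$$
g_R\le|R|^{-u/p}\Big(\int_Qg^{p/u}\Big)^{u/p}\le[w]_{A_u}^{1/p}|R|^{-u/p}.
$$
Hence
$$
\Phi(x)\le\sum_{j\ge0}2^{-js}\min\big\{[w]_{A_p}^{1/p}H(x),\ [w]_{A_u}^{1/p}2^{jdu/p}\big\}.
$$
Split the sum where the two entries of the minimum are equal. Since $du/p-s=du/q$, the two geometric series give
$$
\Phi\le C(q+1/s)\,[w]_{A_p}^{1/q}[w]_{A_u}^{1/p-1/q}H^{p/q}.
$$
Taking the $L^q(w\,dx)$ norm finishes the proof. ∎

## 4. Proof of Theorem 4

Put $g=|\nabla f|\mathbf 1_Q$. Since $\frac1{p_1'}=\frac1{p_0}-\frac1p$, Hölder's inequality gives $g\in L^{p_0}(Q)$, and so $f\in L^r(Q)$. Define
$$
o_P=\Big(\frac1{|P^*|}\int_{P^*}|f-f_{P^*}|^r\Big)^{1/r},\qquad c_P=\ell(P)^{-s}o_P .
$$
Each $P^*$ lies in a subcube of $Q$ with side between $\ell(P)$ and $3\ell(P)$. The definitions of $K$ and $\varepsilon$ therefore give
$$
\mu(P)^{1/q}\|\sigma^{-1}\|_{L^{p_1'}(P^*)}\le3^dK\,|P|^{\varepsilon+1/p_0}\ell(P)^{s-1}. \tag{10}
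$$

The next lemma is a variant of [LW, Lemma 3.2].

**Lemma 6.** For a.e. $x\in Q$,
$$
\Big(\int_Q\frac{|f(x)-f(y)|^r}{|x-y|^{d+sr}}dy\Big)^{1/r}\le\frac{C_d}s\Big(\sum_{P\in\mathcal D}c_P^r\mathbf 1_P(x)\Big)^{1/r}.
$$

*Proof.* Let $x$ be a Lebesgue point, and let $P_j\in\mathcal D_j(Q)$ contain $x$. For $y\in P_j^*\setminus P_{j+1}^*$ we have $|x-y|\ge\ell(P_j)/2$. So the left side is at most $C_d$ times the $\ell^r$ norm of the sequence
$$
\ell(P_j)^{-s}\big(|f(x)-f_{P_j^*}|+o_{P_j}\big),\qquad j\ge0 .
$$
By telescoping, $|f(x)-f_{P_j^*}|\le C_d\sum_{k\ge0}o_{P_{j+k}}$. The $j$-th term is thus at most $C_d\sum_{k\ge0}2^{-ks}c_{P_{j+k}}$. Minkowski's inequality in $\ell^r$ completes the proof. ∎

### Proof of (a)

The strict inequality $\frac1{p_0}-\frac1r<\frac1d$ allows us to use $K$ as a power bump condition, in the manner of Neugebauer and Pérez. Choose $1\le t<p_0$ with $\frac1t-\frac1r<\frac1d$, and put
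$$
B_P=\Big(\frac1{|P|}\int_{P^*}g^t\Big)^{1/t}.
$$
The classical Poincaré–Sobolev inequality on $P^*$ gives $c_P\le C\ell(P)^{1-s}B_P$.

Build a family $\mathcal S$ starting from $Q$. The children of $S\in\mathcal S$ are the maximal dyadic cubes $P\subsetneq S$ with $B_P^t>LB_S^t$. On each child, the Hardy–Littlewood maximal function over cubes satisfies $M(g^t\mathbf 1_{S^*})>3^{-d}LB_S^t$. By the weak $(1,1)$ inequality, $\mathcal S$ is sparse for a sufficiently large $L=L(d)\ge1$.

If $S$ is the smallest cube of $\mathcal S$ containing $P$, then $B_P\le LB_S$. Also,
$$
\sum_{P:\ x\in P\subseteq S}\ell(P)^{(1-s)r}\le\frac2{1-s}\,\ell(S)^{(1-s)r}.
$$
Lemma 6 now yields
$$
D^s_rf\le\frac Cs\Big(\sum_{S\in\mathcal S}\big(\ell(S)^{1-s}B_S\big)^r\mathbf 1_S\Big)^{1/r}. \tag{11}
$$

Define $v$ by $\frac1v=\frac1t-\frac1{p_1'}$, so that $t\le v<p$. Set
$$
\gamma_S=|S|^{1/p}\Big(\frac1{|S|}\int_{S^*}(g\sigma)^v\Big)^{1/v}.
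$$
Hölder's inequality, (10) and the identity $\frac1{p_0}-\frac1t=\frac1p-\frac1v$ give
$$
\ell(S)^{1-s}B_S\le3^dK|S|^\varepsilon\mu(S)^{-1/q}\gamma_S.
$$
By sparseness and the boundedness of $M$ on $L^{p/v}$,
$$
\sum_{S\in\mathcal S}\gamma_S^p\le C\sum_{S\in\mathcal S}\int_{E_S}\big(M((g\sigma)^v)\big)^{p/v}\le C\|g\|_{L^p_\sigma}^p .
$$
Apply Lemma 5 with $\rho=r$ to (11). ∎

### Proof of (b)

Here $d\ge2$ and $1\le r<\frac d{d-1}$, so $\theta=\frac dr-d+1\in(0,1]$. Constants depend only on $d$ and $r$. Put
$$
k_P(y,z)=\min\{1,|y-z|/\ell(P)\}^\theta .
$$
We first show that the Poincaré inequality can discount the gradient near any one point. The proof is a standard chain argument.

**Lemma 7.** For all $P\in\mathcal D$ and $z\in\mathbb R^d$,
$$
o_P\le C\ell(P)^{1-d}\int_{P^*}g(y)\,k_P(y,z)\,dy.
$$

*Proof.* Replace $z$ by the nearest point of $\overline{P^*}$, and map $P^*$ affinely onto the unit cube. It then suffices to prove, for $B=[0,1]^d$ and $z\in B$, that
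$$
\inf_c\|f-c\|_{L^r(B)}\le C\int_B|\nabla f(y)||y-z|^\theta dy.
$$
Choose nested closed dyadic cubes $B_k\ni z$ of side $2^{-k}$, with $B_0=B$. Let $Z_k=3B_k\cap B$ and $U_k=(\operatorname{int}Z_k)\setminus Z_{k+2}$. The sides of $Z_{k+1}$ are at least $2^{-k}$, and those of $Z_{k+2}$ are at most $\frac342^{-k}$. Hence $|U_k\cap U_{k+1}|\ge2^{-kd}/4$.

The set $U_k$ is a union of open slabs of $Z_k$, with at least one slab for each coordinate direction. Slabs in different directions overlap. Since $d\ge2$, $U_k$ is connected. Up to translation and dilation there are only finitely many such sets, so the Poincaré–Sobolev inequality holds on them uniformly. With $g_k=\int_{U_k}|\nabla f|$, we get
$$
\|f-f_{U_k}\|_{L^r(U_k)}\le C2^{-k\theta}g_k,\qquad|f_{U_k}-f_{U_{k+1}}|\le C2^{k(d-1)}(g_k+g_{k+1}).
$$
The sets $U_k$ cover $B$ up to a null set. Therefore
$$
\|f-f_{U_0}\|_{L^r(B)}\le C\sum_{k\ge0}2^{-kd/r}\sum_{i\le k}2^{i(d-1)}g_i\le C\sum_{i\ge0}2^{-i\theta}g_i.
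$$
Finally, $|y-z|\ge2^{-i-2}$ on $U_i$, and each point lies in at most two of the sets $U_i$. ∎

Let $d\lambda=(g\sigma)^pdx$ on $Q$. Lemma 7, Hölder's inequality and (10) give, for every $z$,
$$
c_P^p\,\mu(P)^{p/q}\le(CK)^p|P|^\varepsilon\int_{P^*}k_P(y,z)\,d\lambda(y). \tag{12}
$$
Here we used $k_P^p\le k_P$ and $|P|^{\varepsilon p}\le|P|^\varepsilon$.

Put $\beta=1-p/q$. By Lemma 6 and $p\le r$, it suffices to prove
$$
X:=\Big\|\sum_{P\in\mathcal D}c_P^p\mathbf 1_P\Big\|_{L^{q/p}(\mu)}\le(CK)^p\min\{1/\varepsilon,1/\beta\}\,\lambda(Q). \tag{13}
$$
The bound with $1/\varepsilon$ follows from the triangle inequality and (12), since $k_P\le1$ and the boxes $P^*$ of one generation have bounded overlap.

Now let $\beta>0$. Take $\varphi\ge0$ of norm one in $L^{1/\beta}(\mu)$, and let $\eta$ be the probability measure $\varphi^{1/\beta}d\mu$ on $Q$. Then
$$
\int_P\varphi\,d\mu\le\eta(5P)^\beta\mu(P)^{p/q}.
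$$
Discard the cubes with $\eta(5P)=0$. For the others, average (12) over $z\in5P$ with respect to $\eta$. This gives
$$
\sum_Pc_P^p\int_P\varphi\,d\mu\le(CK)^p\int_Q\sum_{P:\ y\in P^*}T_P(y)\,d\lambda(y),\qquad T_P(y)=\eta(5P)^{\beta-1}\int_{5P}k_P(y,z)\,d\eta(z).
$$

Fix $y$. For $j\in\mathbb Z$ let $Y_j=\{z:|z-y|_\infty<2^{-j}\}$ and $m_j=\eta(Y_j)^\beta$. The sequence $m_j$ is nonincreasing and lies in $[0,1]$. If $\ell(P)=2^{-j}$ and $y\in P^*$, then $Y_j\subset5P\subset Y_{j-3}$, and
$$
k_P(y,z)\le C\sum_{n\ge0}2^{-n\theta}\mathbf 1_{\{z\notin Y_{j+n}\}}.
$$
By concavity, $a^{\beta-1}(a-b)\le(a^\beta-b^\beta)/\beta$ for $a>0$ and $0\le b\le a$. Taking $a=\eta(5P)$ and $b=\eta(Y_{j+n})$, we obtain
$$
T_P(y)\le\frac C\beta\sum_{n\ge0}2^{-n\theta}(m_{j-3}-m_{j+n}).
$$
For each $j$ there are at most $3^d$ such cubes. By telescoping, $\sum_{j\ge0}(m_{j-3}-m_{j+n})\le n+3$. Hence $\sum_{P:\,y\in P^*}T_P(y)\le C/\beta$. By duality, (13) follows. ∎

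## 5. Optimality

In this section constants may depend on $d,p_0,p,q,r$. In Section 5.1 they may also depend on $s$. They never depend on $\delta$ or $\varepsilon$.

### 5.1. The exponents of $\Lambda$

For Theorem 1, put $\tau=s$, $p_0=1$ and $p_1=p$. For Theorem 4(a), put $\tau=1-s$. In both cases the hypothesis for optimality reads $\tau<d/p_0$.

Let $\delta>0$ be small, let $0\le d\varepsilon\le\delta/2$, and suppose $\alpha=\frac\tau d-(\frac1p-\frac1q)-\varepsilon\ge0$. Take
$$
\omega(x)=|x|^{\delta-d/q},\qquad\sigma(x)=|x|^{\tau-d/p+\delta-d\varepsilon}.
$$
If $\operatorname{dist}(0,R)\le\ell(R)$, then
$$
\|\omega\|_{L^q(R)}\le C\delta^{-1/q}\ell(R)^\delta,\qquad\|\sigma^{-1}\|_{L^{p_1'}(R)}\le C\ell(R)^{d/p_0-\tau-\delta+d\varepsilon}.
$$
On every other cube both weights are comparable to constants, and $|R|^\alpha\omega/\sigma\le C$ because $\omega/\sigma=|x|^{-d\alpha}$. The same two cases show that $\omega^q$ has $A_1$ constant at most $C/\delta$. Thus
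$$
[\omega,\sigma]_{A^\alpha_{p_1,q}}\le C\delta^{-1/q},\qquad[\omega^q]_\infty\le C/\delta.
$$
Direct integration also gives
$$
\big\||x|^{-\tau}\big\|_{L^p_\sigma}\le C\delta^{-1/p},\qquad\mu(\Omega)\ge c/\delta,\quad\text{where }\Omega=\{x\in Q:|x|<e^{-1/\delta}\}.
$$

For Theorem 1, take $f=\log(1/|x|)$. Then $D^s_rf\le C|x|^{-s}$. For $s<1$ this follows by extending the integral to $\mathbb R^d$ and scaling. On $\Omega$ we have $|f-f_Q|\ge c/\delta$. Hence
$$
\frac{\|f-f_Q\|_{L^q_\omega}}{[\omega,\sigma]_{A^\alpha_{p,q}}\|D^s_rf\|_{L^p_\sigma}}\ge c\,\delta^{-1/p'}.
$$

For Theorem 4(a) with $r<p$, take $f=|x|^s$, so that $|\nabla f|\le|x|^{-\tau}$. Integrating over $|y|>2|x|$ shows that $D^s_rf\ge c\delta^{-1/r}$ on $\Omega$. Hence
$$
\frac{\|D^s_rf\|_{L^q_\omega}}{[\omega,\sigma]_{A^\alpha_{p_1,q}}\|\nabla f\|_{L^p_\sigma}}\ge c\,\delta^{-(1/r-1/p)}.
$$

Taking $\varepsilon=0$ and $\delta\to0$ shows that neither exponent of $[\omega^q]_\infty$, when positive, can be lowered. Taking $\delta=2d\varepsilon\to0$ shows the same for $1/\varepsilon$.

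### 5.2. The endpoint $r=d/(d-1)$

Let $d\ge2$, $p=1$, $r=\frac d{d-1}$, $\omega=\sigma=1$, $\alpha=0$ and $\varepsilon=\frac{1-s}d-1+\frac1q>0$. Fix a nonzero $\phi\in C_c^\infty((0,1)^d)$ and put $f_\delta=\delta^{1-d}\phi(\cdot/\delta)$.

The norms $\|\nabla f_\delta\|_{L^1}$ and $\|f_\delta\|_{L^r}$ do not depend on $\delta$. For $|x|>2\sqrt d\,\delta$,
$$
\Big(\int_Q\frac{|f_\delta(x)-f_\delta(y)|^r}{|x-y|^{d+sr}}dy\Big)^{q/r}\ge c|x|^{q(1-d-s)}=c|x|^{-d+dq\varepsilon}.
$$
Therefore $\liminf_{\delta\to0}[f_\delta]_{F^s_{q,r}(Q)}\ge c\,\varepsilon^{-1/q}$. This matches the upper bound of [LW, Theorem 6.1(i)]. Together with Theorem 4(b), it answers the question in [LW, Remark 6.2(iv)].

### 5.3. Ordinary sparse operators do not give Theorem 1

In [LW, Remark 2.5] the authors point to a sharper weak-type bound for fractional sparse operators at $p=q$ as the way to improve their results. The following example shows that the exponent $1$ of $[\omega^p]_\infty$ in that bound cannot be lowered in general.

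Let $d\ge2$, $p=q>1$, $\alpha=1/d$ and $n\in\mathbb N$. Put $\omega^p=\sigma^{-p'}=g=x_1^{1/n-1}$. Then
$$
[\omega,\sigma]_{A^\alpha_{p,p}}\le n,\qquad[\omega^p]_\infty\le n,\qquad\|g\|_{L^p_\sigma}^p=n.
$$
The dyadic cubes touching $\{x_1=0\}$ form a sparse family $\mathcal S$, and $\ell(R)g_R=n\ell(R)^{1/n}$ for $R\in\mathcal S$. So $\sum_{R\in\mathcal S}\ell(R)g_R\mathbf 1_R\ge n^2/2$ on the set $\{x_1<2^{-n}\}$, which has $\mu$-measure $n/2$.

The weak-type norm of this sparse operator is thus at least $n^2/4$. For the same weights, the constant in Theorem 1 with $s=1$ is $O(n^{1+1/p'})$. The gain comes from the disjointness of the sets $F_R$.
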